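\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CCC{\mathcal{C}}
\def\HHH{\mathcal{H}}
\def\QQQ{\mathcal{Q}}
\def\SSS{\mathcal{S}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}

\title{Quadrangulations and staircase moves\\ outside hyperelliptic components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delecroix and Ulcigrai proved that, in a hyperelliptic component, every translation surface without horizontal or vertical saddle connections has a quadrangulation, on which staircase moves can be performed indefinitely. They left open whether quadrangulations always exist. We determine the range of both results. In every component of every stratum, almost every surface has a quadrangulation. However, each non-hyperelliptic component contains infinitely many closed Teichm\"uller geodesics along which there is none, and in such a component staircase moves almost surely stop. For an individual surface, we characterize both properties by the oriented cycles of a graph. In every genus $g\geq3$ there are surfaces with no quadrangulation in any direction.
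\end{abstract}

\tableofcontents

\section{Introduction}
The diagonal changes algorithms of Delecroix and Ulcigrai~\cite{DU} extend the continued fraction algorithm to translation surfaces in hyperelliptic components. They act on decompositions of a surface into quadrilaterals. This paper determines where such decompositions exist and where the algorithms can be run.

We start in \S\ref{ss:torus} with a torus on which the construction fails. Definitions and main results are in \S\ref{ss:results}, and \S\ref{ss:directions} describes what happens when the direction varies on a fixed surface. Earlier work is discussed in \S\ref{ss:literature}.

\subsection{A torus without quadrangulations}\label{ss:torus}
Let $T=\RR^2/(2\ZZ)^2$, with marked points $(1,0)$, $(0,1)$ and $(1,1)$. Suppose that a linear image of $T$ is cut into quadrilaterals whose vertices are the marked points and whose sides have alternately positive and negative slope. There are then three quadrilaterals, with four corners at each vertex.

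Crossing the top left side and crossing the top right side define two permutations $\pi_\ell,\pi_r$ of the quadrilaterals. They commute and act transitively, so they generate a group of order three. Hence one of $\pi_\ell$, $\pi_r$, $\pi_\ell\pi_r$, $\pi_\ell^{-1}\pi_r$ is the identity. This forces $T$ to be a union of three parallel cylinders with one marked point on each boundary component (see Lemma~\ref{lem:simple}). But every primitive integer vector is congruent modulo $2$ to the difference of two marked points, so in every rational direction two marked points lie on the same closed geodesic.

Thus no such decomposition exists. The cause is the unmarked fourth vertex of the square tiling of $T$. We will reproduce this defect in every non-hyperelliptic component.

\subsection{Quadrangulations and staircase moves in all strata}\label{ss:results}
\subsubsection{Definitions}
A translation surface $X$ is compact and connected. It comes with a finite non-empty set $\Sigma$ of \emph{singularities}, which contains all cone points. A singularity has \emph{order} $m$ if its angle is $(2m+2)\pi$. It is a \emph{zero} if $m>0$ and a \emph{marked point} if $m=0$. We denote by $2\pi k$ the sum of the angles. We call $X$ a \emph{Keane surface} if it has neither horizontal nor vertical saddle connections. The Teichm\"uller flow is $g_t=\operatorname{diag}(e^t,e^{-t})$, and ``almost every'' refers to the Masur--Veech measure.

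As in~\cite{DU}, the \emph{hyperelliptic components} $\CCC^{hyp}(k)$, $k\geq1$, are $\HHH(0)$, $\HHH(0,0)$, and $\HHH^{hyp}(2g-2)$, $\HHH^{hyp}(g-1,g-1)$ for $g\geq2$. All other components of strata, with or without marked points, are called non-hyperelliptic.

\paragraph{Quadrangulations.}
A saddle connection is \emph{right-slanted} if its slope is positive and \emph{left-slanted} if it is negative. A quadrilateral bounded by saddle connections, with no singularity inside, is \emph{admissible} if the slants of its sides alternate. It is then convex and has a bottom, a top, a left and a right vertex. Its \emph{forward diagonal} joins bottom to top, and its \emph{backward diagonal} joins left to right. A \emph{quadrangulation} is a decomposition of $X$ into admissible quadrilaterals. It has $k$ quadrilaterals $q_1,\dots,q_k$, and $k$ sides of each slant. We write $q_{\pi_\ell(i)}$ and $q_{\pi_r(i)}$ for the quadrilaterals across the top left and the top right side of $q_i$.

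\paragraph{Staircase moves.}
A \emph{left staircase} consists of the quadrilaterals in a cycle of $\pi_\ell$. It is \emph{well slanted} if all their forward diagonals are right-slanted. In that case the \emph{staircase move} replaces the bottom right side of each of them by its forward diagonal, and gives a new quadrangulation. Right staircases and their moves are defined by reflection in the vertical axis.

\subsubsection{Main results}
The main results of Delecroix and Ulcigrai~\cite[Theorems 1.8 and 1.9]{DU} concern $\CCC^{hyp}(k)$. There, every Keane surface has a quadrangulation, and every quadrangulation without vertical diagonals has a well slanted staircase. They raise the question of the other components, and in particular of whether quadrangulations always exist. The next two theorems give the answer for every component.

\begin{theorem}\label{thm:quad}
Let $\CCC$ be a connected component of a stratum, marked points being allowed.
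\begin{itemize}
\item[(i)] The surfaces of $\CCC$ which have a quadrangulation form an open dense set of full measure.
\item[(ii)] Every Keane surface of $\CCC$ has a quadrangulation if and only if $\CCC$ is hyperelliptic. Any other component contains infinitely many closed Teichm\"uller geodesics made of Keane surfaces without quadrangulations.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:moves}
Let $\CCC$ be a non-hyperelliptic component. On almost every surface of $\CCC$, every sequence of staircase moves is finite, whatever the initial quadrangulation. In particular, almost every surface of $\CCC$ has a quadrangulation with no vertical diagonal and no well slanted staircase.
\end{theorem}

For an individual surface, hyperellipticity can be replaced by a necessary and sufficient condition. In \S\ref{sec:graph} we attach to a Keane surface $X$ an oriented graph $\SSS(X)$, its \emph{strip graph}. The arrows are the \emph{maximal quadrilaterals}, those inscribed in maximal singularity-free rectangles. The vertices are strips of triangles, which look locally like well slanted staircases but need not close up.

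\begin{theorem}\label{thm:criterion}
Let $X$ be a Keane surface in any stratum.
\begin{itemize}
\item[(i)] The quadrilaterals which occur in quadrangulations of $X$ are exactly the arrows of $\SSS(X)$ that lie on no oriented cycle. In particular, $X$ has a quadrangulation if and only if there is such an arrow.
\item[(ii)] There is a bi-infinite sequence of staircase moves on $X$ if and only if $\SSS(X)$ has no oriented cycle. In that case every quadrangulation of $X$ has a well slanted staircase.
\end{itemize}
\end{theorem}

\subsection{Directions on a fixed surface}\label{ss:directions}
Let $r_\theta$ be the rotation by $\theta$, and let $N(X)$ be the closed set of angles $\theta$ for which $r_\theta X$ has no quadrangulation. For the torus of \S\ref{ss:torus} it is the whole circle. This also happens without marked points.

\begin{theorem}\label{thm:directions}
Let $X$ be a translation surface of genus at least $2$ without marked points. Then $N(X)$ either is the whole circle or has Hausdorff dimension less than $1$. The first case occurs in genus $g$ if and only if $g\geq3$.
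\end{theorem}

We do not classify the surfaces for which the first case occurs, nor those on which staircase moves can be continued forever in all Keane directions.

\subsection{Comparison with other work in the literature}\label{ss:literature}
Staircase moves are a geometric form of the induction of Ferenczi and Zamboni~\cite{FZ}. Two quadrangulations without well slanted staircases, in $\HHH(0,0,0)$ and in $\HHH(4)$, are given in~\cite[\S3.4]{DU}. We know of no earlier example of a Keane surface without quadrangulations.

Later extensions to all strata give up quadrangulations. Ferenczi~\cite{Fe} works with more general triangulated polygons (see also~\cite{Sz}). He shows that the self-duality of his induction fails outside the hyperelliptic class, a result close in spirit to Theorem~\ref{thm:moves}. Bell, Delecroix, Gadre, Guti\'errez-Romo and Schleimer~\cite{BDGGS} code the Teichm\"uller flow by the veering triangulations of Agol~\cite{Ag}.

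Section~\ref{sec:graph} owes much to the theory of veering triangulations. Their description by maximal rectangles is due to Gu\'eritaud~\cite{Gu}, and the order on the veering triangulations of a surface is studied in~\cite{MT,BDGGS}. Our strips are the flat counterparts of the shearing regions of Schleimer and Segerman~\cite{SS}. What we add is the relation between the graph they form and quadrangulations.

The insertions of \S\ref{ss:construction} are square-tiled versions of the surgeries of Kontsevich and Zorich~\cite{KZ}; see~\cite{Zo,Je} for other constructions of origamis in prescribed components. Our genus three example is a lattice surface of Ward~\cite{Wa}. It is the Prym eigenform of discriminant $8$, whose lack of simple cylinders appears in the work of Lanneau and Nguyen~\cite{LN}. An analogous non-existence problem, for convex presentations, is treated by Leli\`evre and Weiss~\cite{LW}.

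\subsection{Structure of the paper}
In \S\ref{sec:graph} we introduce the strip graph and prove Theorem~\ref{thm:criterion}. In \S\ref{sec:components} we construct surfaces without quadrangulations from origamis with unmarked vertices, and deduce Theorems~\ref{thm:quad} and~\ref{thm:moves}. Theorem~\ref{thm:directions} is proved in \S\ref{sec:all}.

\section{Quadrangulations as cuts of the strip graph}\label{sec:graph}
In this section $X$ is a Keane surface. We define $\SSS(X)$ in \S\ref{ss:strips}, identify quadrangulations with its oriented cuts in \S\ref{ss:cuts}, and study staircase moves in \S\ref{ss:criterion}.

\subsection{Rectangles, triangles and strips}\label{ss:strips}
A \emph{rectangle} is a Euclidean rectangle with horizontal and vertical sides, immersed in $X$ by translations, with no singularity in its interior. We always reason in the Euclidean rectangle. Each closed side contains at most one singularity. Horizontal and vertical separatrices are dense~\cite{Ke}. So a side with no singularity in its interior can be pushed outwards until, after a finite distance, one appears there. Three configurations matter.
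\begin{itemize}
\item Two opposite corners are singularities. The diagonal $e$ joining them is a \emph{best approximation}, and the rectangle is denoted $R(e)$.
\item One corner is a singularity, and there is one in the interior of each of the two opposite sides. In this paper a \emph{triangle} is the convex hull of three such points. Its \emph{wide side} joins the two vertical sides of the rectangle, and its \emph{tall side} joins the two horizontal ones. Both start at the corner, they have the same slant, and the tall side is the steeper.
\item There is a singularity in the interior of each side. Their convex hull is a \emph{maximal quadrilateral}, and its \emph{height} is that of the rectangle.
\end{itemize}
All sides and diagonals of these polygons are best approximations.

The backward diagonal cuts a maximal quadrilateral into two triangles, its \emph{early halves}, and is the wide side of both. The forward diagonal cuts it into its two \emph{late halves}, and is the tall side of both. Each triangle is an early half of exactly one maximal quadrilateral and a late half of exactly one: push the horizontal, respectively vertical, side of its rectangle through the singular corner. In the same way, each best approximation $e$ is the backward diagonal of exactly one maximal quadrilateral and the forward diagonal of exactly one. So on each of the two banks of $e$ there is exactly one triangle with wide side $e$ and exactly one with tall side $e$.

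The following observation is essentially contained in the proof of~\cite[Theorem 4.1]{DU}.

\begin{lemma}\label{lem:maximal}
Every quadrilateral of a quadrangulation is maximal.
\end{lemma}
\begin{proof}
Let $L$ and $M$ be the left and top vertices of $q_i$. Develop $q_{\pi_\ell(i)},q_{\pi_\ell^2(i)},\dots$ in the plane, each along the top left side of the previous one. They form a half-infinite band, bounded by $LM$ and by two broken lines issued from $L$ and $M$. The segments of these lines point up and to the left, so the first line stays to the left of $L$ and the second stays above $M$. Hence the right triangle with hypotenuse $LM$ which fills the top left corner of the bounding rectangle of $q_i$ lies in the band. It contains no singularity other than $L$ and $M$. The other three corners are treated in the same way.
\end{proof}

\begin{definition}[strip graph]
A \emph{strip} is a class of triangles for the equivalence relation generated by having the same wide side or the same tall side. The \emph{strip graph} $\SSS(X)$ has the strips as vertices. Each maximal quadrilateral is an arrow from the strip of its early halves to the strip of its late halves. Loops count as oriented cycles.
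\end{definition}

\begin{lemma}\label{lem:paths}
\begin{itemize}
\item[(i)] Let $\xi$ be one of the $k$ upward separatrices. The maximal quadrilaterals which $\xi$ enters at their bottom vertex form a bi-infinite oriented path $P_\xi$, along which heights increase to infinity. The late half of each of them which contains the beginning of $\xi$ is an early half of the next.
\item[(ii)] Let $e$ be a best approximation. The maximal quadrilaterals which have $e$ as a side and lie on a given bank of $e$ form a finite oriented path. It goes from the strip in which $e$ is a tall side to the strip in which $e$ is a wide side.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $H>0$, widen the initial segment of $\xi$ of length $H$ to a rectangle with a singularity in the interior of each vertical side. As $H$ increases, these two singularities change exactly when the top side has a singularity in its interior, that is, when the rectangle carries a maximal quadrilateral. Such values of $H$ form a closed discrete subset of $(0,\infty)$, since there are finitely many saddle connections of bounded length. There is no largest one, because the top side can be pushed up. There is no smallest one, because the height of the higher of the two singularities is such a value. Between two consecutive values, the two singularities and the origin of $\xi$ span a fixed triangle. It is a late half of the first quadrilateral and an early half of the second.

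(ii) Consider the triangles with side $e$ on the given bank. Their rectangles contain $R(e)$, so they have bounded height and width, and there are finitely many. Let $T$ be one whose wide side is not $e$. Then $e$ is a side of the maximal quadrilateral with early half $T$, and of exactly one late half $T'$ of it on that bank. The map $T\mapsto T'$ increases height. It is a bijection from the triangles whose wide side is not $e$ to those whose tall side is not $e$. It therefore arranges all our triangles in one chain, from the unique one with tall side $e$ to the unique one with wide side $e$.
\end{proof}

Every arrow lies on exactly one of the paths $P_\xi$, and every strip on at least one.

\subsection{Closed sets and quadrangulations}\label{ss:cuts}
Let $Q$ be a quadrangulation. The horizontal and vertical separatrices cut a neighbourhood of $\Sigma$ into quadrants, and exactly one side of $Q$ starts in each quadrant. Given a best approximation $e$ and an endpoint of $e$, let $w$ be the side of $Q$ which starts there in the same quadrant as $e$. Set $\sigma_Q(e)=1$, $0$ or $-1$ according as $e$ is steeper than, equal to, or flatter than $w$.

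\begin{lemma}\label{lem:sign}
The number $\sigma_Q(e)$ does not depend on the endpoint. Moreover:
\begin{itemize}
\item[(i)] if $e$ and $f$ are the wide and the tall side of a triangle, then $\sigma_Q(e)\geq0$ if and only if $\sigma_Q(f)>0$;
\item[(ii)] if $e$ and $f$ are the backward and the forward diagonal of a maximal quadrilateral, then $\sigma_Q(e)\geq0$ implies $\sigma_Q(f)>0$.
\end{itemize}
\end{lemma}
\begin{proof}
If $e$ is a side of $Q$, both endpoints give $0$. Suppose that one endpoint gives $1$ and the other $-1$. Inside $R(e)$, one side of $Q$ then runs from a corner to the opposite vertical side, and one runs from the opposite corner to a horizontal side. They cross, which is impossible.

(i) One implication holds because $f$ is steeper than $e$ in the same quadrant. For the other we must exclude that a side $w$ of $Q$ starts strictly between $e$ and $f$. Up to reflections, the rectangle of the triangle is $[0,A]\times[0,B]$, and $e,f$ go from the origin to $(A,b)$ and $(a,B)$. The endpoint $(x,y)$ of $w$ satisfies $x\geq A$ or $y\geq B$. By Lemma~\ref{lem:maximal}, $w$ is a best approximation. If $x\geq A$ then $y>b$, so $(A,b)$ is either inside $R(w)$ or a second singularity on its right side. Both are impossible. The case $y\geq B$ is symmetric.

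(ii) If $\sigma_Q(e)\geq0$, a side of $Q$ starts at the left vertex between $e$ and the horizontal, so it crosses the rectangle from left to right. If $\sigma_Q(f)\leq0$, a side of $Q$ likewise crosses the rectangle from bottom to top. These cannot both happen.
\end{proof}

Call a set $U$ of strips \emph{closed} if no arrow leaves it, and let $\partial U$ be the set of arrows which enter it. An oriented path contains at most one arrow of $\partial U$, and an oriented cycle contains none.

\begin{proposition}\label{prop:cuts}
If $U$ is closed and $\partial U$ is non-empty, then $\partial U$ is a quadrangulation. Conversely, every quadrangulation $Q$ equals $\partial U_Q$ for a closed set $U_Q$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:paths}(i), $\partial U$ has at most $k$ elements. Let $e$ be a side of $q\in\partial U$. The two paths of Lemma~\ref{lem:paths}(ii), one for each bank of $e$, have the same endpoints. One of them contains $q$, so both start outside $U$ and end in $U$. Hence exactly one element of $\partial U$ has side $e$ on the other bank.

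Glue the quadrilaterals of $\partial U$ accordingly. This gives a closed surface with a map to $X$, which is a local isometry away from the vertices and for which the preimage of $\Sigma$ is the set of vertices. The map is a branched covering. Its degree is the number of lifts of the beginning of an upward separatrix $\xi$, that is, the number of arrows of $\partial U$ on $P_\xi$. So the degree is one and $\partial U$ is a quadrangulation.

Conversely, consider the triangles whose wide side $e$ has $\sigma_Q(e)\geq0$. By Lemma~\ref{lem:sign}(i) they form a union $U_Q$ of strips, and by Lemma~\ref{lem:sign}(ii) this set is closed. The backward diagonal of a quadrilateral of $Q$ has $\sigma_Q=-1$, and its forward diagonal has $\sigma_Q=1$. So $Q\subset\partial U_Q$, and equality holds since $Q$ has $k$ elements.
\end{proof}

\subsection{Oriented cycles, proof of Theorem~\ref{thm:criterion}}\label{ss:criterion}
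We first check that an infinite sequence of moves misses no quadrilateral. For hyperelliptic components this follows from~\cite[\S4.1]{DU}.

\begin{lemma}\label{lem:infinite}
Let $(Q^{(n)})_{n\geq0}$ be an infinite sequence of quadrangulations, each obtained from the previous one by a staircase move. For every $\xi$, each arrow of $P_\xi$ which comes after that of $Q^{(0)}$ belongs to some $Q^{(n)}$. If the sequence is indexed by $\ZZ$, every arrow belongs to some $Q^{(n)}$.
\end{lemma}
\begin{proof}
A maximal quadrilateral is determined by its bottom sides. If a move changes the bottom sides of the quadrilateral $q$ on $P_\xi$, the new ones span the late half of $q$ which contains the beginning of $\xi$. So $q$ is replaced by the next arrow of $P_\xi$.

It remains to see that this happens infinitely often for every $\xi$. Otherwise, from some time on, some quadrilaterals never change and all the others change infinitely often. Both kinds occur, so a quadrilateral of the first kind has a side $e$ across which lies one of the second kind. Infinitely many maximal quadrilaterals then have $e$ as a side, contrary to Lemma~\ref{lem:paths}(ii). The same argument applies as $n\to-\infty$.
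\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(i) By Proposition~\ref{prop:cuts}, a quadrilateral of a quadrangulation lies on no oriented cycle. Conversely, let $q$ be an arrow on no oriented cycle, and let $U$ be the set of strips reachable from its head, including the head itself. Then $U$ is closed and $q\in\partial U$.

(ii) If there is a bi-infinite sequence of moves, Lemma~\ref{lem:infinite} and (i) show that there is no oriented cycle.

Assume now that there is no oriented cycle. By (i), quadrangulations exist. Let $Q$ be any of them. Choose $q\in Q$, and a quadrangulation $Q'$ which contains the arrow following $q$ on its path $P_\xi$. The set $W=U_Q\setminus U_{Q'}$ contains the head of $q$. It is finite, since on each of the $k$ paths it lies between the arrow of $Q$ and the arrow of $Q'$. So some $S\in W$ receives no arrow from $W$. It receives none from the closed set $U_{Q'}$ either. Hence every arrow ending at $S$ belongs to $\partial U_Q=Q$.

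Let $q_i$ be such an arrow. All wide and tall sides in $S$ have the same slant, and by symmetry we assume that they are right-slanted. Then the forward diagonal of $q_i$ is right-slanted, and its top left side $e$ is the wide side of one of its late halves. The other triangle with wide side $e$ lies in $S$. It is thus a late half of an element of $Q$, which must be $q_{\pi_\ell(i)}$. So $q_{\pi_\ell(i)}$ also ends at $S$. By induction, the left staircase through $q_i$ is well slanted.

Moves can therefore be continued forever. Rotation by $\pi/2$ reverses the arrows of $\SSS(X)$, and exchanges staircase moves with their inverses~\cite[\S2.5]{DU}. So moves can also be continued backwards.
\end{proof}

\section{Non-hyperelliptic components}\label{sec:components}
In \S\ref{ss:origamis} we show that suitable origamis with unmarked vertices have linear images without quadrangulations. In \S\ref{ss:construction} we find such an origami in each non-hyperelliptic component. Theorems~\ref{thm:quad} and~\ref{thm:moves} follow in \S\ref{ss:proofs}.

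\subsection{Unbalanced origamis}\label{ss:origamis}
An \emph{origami} $O$ is a translation surface tiled by unit squares. Its \emph{rows} and \emph{columns} are the horizontal and vertical cylinders made of one cyclic chain of squares. A \emph{block} is either a vertex of the tiling, or a side of a square with distinct endpoints. We require the one or two vertices of the block to have angle $2\pi$, and call them \emph{holes}. The set $\Sigma$ consists of all the vertices except the holes.

\begin{definition}[unbalanced origami]
An origami with a block is \emph{unbalanced} if the following condition holds, together with its three rotations by multiples of $\pi/2$: the row just above the block has no hole on its top boundary, and no hole on its bottom boundary other than the highest vertices of the block.
\end{definition}

For a single hole, this says that the rows above and below it are different, and so are the columns to its left and right.

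Let $N\geq2$ be a common multiple of the lengths of all rows and columns, and let $(a_n)_{n\in\ZZ}$ be any sequence of positive multiples of $N$. Define the continued fractions and the matrix
\[
\alpha_n=[0;a_{n+1},a_{n+2},\dots],\qquad \beta_n=[0;a_n,a_{n-1},\dots],\qquad
A=\begin{pmatrix}1&\alpha_0\\-\beta_0&1\end{pmatrix}.
\]

\begin{proposition}\label{prop:obstruction}
If $O$ is unbalanced, then $X=A\cdot O$ is a Keane surface with no quadrangulation.
\end{proposition}

\begin{proof}
Saddle connections of $O$ have integer holonomy and $\alpha_0,\beta_0$ are irrational, so $X$ is a Keane surface. Suppose that it has a quadrangulation $Q$, and write $\sigma=\sigma_Q$. We will construct best approximations $f_n$, $n\in\ZZ$, whose directions tend to the vertical as $n\to+\infty$ and to the horizontal as $n\to-\infty$, and such that
\begin{equation}\label{eq:descent}
\sigma(f_n)>0\ \Longrightarrow\ \sigma(f_{n-1})>0 .
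\end{equation}
This is a contradiction, because $\sigma(f_n)=1$ for large $n$ and $\sigma(f_n)=-1$ for large $-n$.

\medskip\noindent\emph{Step 1: coordinates.}
Define $b_n\in\ZZ^2$ for $n\in\ZZ$ by $b_{-1}=(-1,0)$, $b_0=(0,1)$ and $b_n=a_nb_{n-1}+b_{n-2}$. By induction in both directions,
\[
Ab_n=((-1)^nx_n,\,y_n),\qquad x_n,y_n>0,\qquad x_n=\alpha_nx_{n-1},\qquad y_{n-1}=\beta_ny_n .
\]
Since $(b_{n-1},b_n)$ is a basis of $\ZZ^2$, the surface $O$ is tiled by parallelograms spanned by these vectors, with the same vertices as before. Call this the $n$-th tiling. As $N$ divides every $a_n$, induction shows that the $n$-th tiling is the image of the $(n-1)$-th under an affine multitwist in direction $b_{n-1}$ which fixes all vertices. So the holes form an unbalanced block in every tiling.

In the $n$-th tiling we write $(u,v)$ for the point $-ub_{n-1}+vb_n$. We place the block so that the holes are the points of
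\[
\{0,\dots,s-1\}\times\{1-s',\dots,0\},\qquad (s,s')\in\{(1,1),(2,1),(1,2)\}.
\]
The numbers $s$ and $s'$ are exchanged when $n$ changes by one. Write $a,\alpha,\beta$ for $a_n,\alpha_n,\beta_n$, so that $\alpha<1/2$ and $\beta<1/a\leq1/2$. Up to rescaling the axes and reflecting one of them, the horizontal and vertical coordinates of $X$ are
\[
x=u+\alpha v,\qquad y=v-\beta u .
\]
These changes preserve rectangles, wide and tall sides, and comparisons of steepness. A rectangle of the $(x,y)$-plane whose only interior lattice points are the holes of the block lifts to a rectangle of $X$, because the holes are regular points. So does a rectangle with no interior lattice point.

\medskip\noindent\emph{Step 2: a maximal quadrilateral around the block.}
Consider the rectangle
\[
-1\leq x\leq s-\alpha(s'-1),\qquad -s'\leq y\leq 1-\beta(s-1).
\]
The lattice points $(-1,0)$, $(s,1-s')$, $(0,-s')$ and $(s-1,1)$ lie in the interiors of its left, right, bottom and top sides. They are singularities, since the block is unbalanced.

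Let $(u,v)$ be an interior lattice point. If $v\geq1$, the upper bound on $y$ gives $u\geq s$, whence $x>s$, which is impossible. So $v\leq0$, and then $x>-1$ gives $u\geq0$. The half-turn about the centre of the block preserves the rectangle, so also $v\geq1-s'$ and $u\leq s-1$. Thus $(u,v)$ is a hole.

The four points therefore span a maximal quadrilateral $D_n$. Let $f_n$ be its forward diagonal. The width of $f_n$ in $X$ is $(s-1)x_{n-1}+(s'+1)x_n$, and its height is between $y_n$ and $3y_n$. So the directions of the $f_n$ have the required limits.

\medskip\noindent\emph{Step 3: triangles in the row above the block.}
Unroll this row to the band $0\leq v\leq1$, and let $L$ be its length. All points $(j,1)$ are singularities. The point $(i,0)$ is a singularity unless $i$ is congruent to one of $0,\dots,s-1$ modulo $L$. For such a singularity, let $[i,j]$ be the saddle connection from $(i,0)$ to $(j,1)$, and call $j-i$ its \emph{offset}. For $0\leq d\leq a$, the vector $(d,1)$ has $x>0$ and $y>0$, and its slope decreases with $d$. We claim the following.
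\begin{itemize}
\item[(a)] Let $(i',0)$ and $(i,0)$ be consecutive singularities with $i'<i$. If $i\leq j\leq i'+a$, there is a triangle with wide side $[i',j]$ and tall side $[i,j]$.
\item[(b)] If $i<j\leq i+a$, there is a triangle with wide side $[i,j]$ and tall side $[i,j-1]$.
\end{itemize}
In (a), the bounding rectangle has $(j,1)$ as top right corner, $(i',0)$ on its left side and $(i,0)$ on its bottom side. Let $(u,v)$ be an interior lattice point. The vector $(j-u,1-v)$ has $x>0$ and $y>0$, which forces $v\leq0$. The lower bounds on $x$ and $y$ then give $i'<u<i+v/\beta$. If $v\leq-1$ this yields $u<i-a\leq i'$, which is absurd. So $v=0$ and $(u,v)$ is a hole, which proves (a). Up to a half-turn, (b) is the same computation with $i'=i-1$.

\medskip\noindent\emph{Step 4: proof of \eqref{eq:descent}.}
Assume that $\sigma(f_n)>0$. One late half of $D_n$ has wide side $[-1,s-1]$. By Lemma~\ref{lem:sign}(i) we get $\sigma([-1,s-1])\geq0$, and then $\sigma([-1,s-2])>0$ by (b). More generally, (a), (b) and Lemma~\ref{lem:sign}(i) show that, under the hypotheses of (a),
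\[
\sigma([i,j])>0\ \Longrightarrow\ \sigma([i',j])\geq0\ \Longrightarrow\ \sigma([i',j-1])>0 .
\]
If $i\not\equiv s$ modulo $L$, then $i'=i-1$. The step is allowed for offsets $0\leq d\leq a-1$, and it preserves the offset. If $i\equiv s$, then $i'=i-s-1$. The step is allowed for $0\leq d\leq a-s-1$, and it increases the offset by $s$.

Starting from $[-1,s-2]$ and moving along the row, we find $d\in\{0,\dots,a-1\}$ with $\sigma([s,s+d])>0$. Take the largest such $d$. Then $d\geq a-s$, since otherwise one more turn around the row would give the offset $d+s$.

Now compare with the $(n-1)$-th tiling, whose coordinates $(u',v')$ satisfy $u=-au'-v'$ and $v=-u'$. Our row is the column $-1\leq u'\leq0$ to the left of the block in that tiling. The bottom and left vertices of $D_{n-1}$ are $(u',v')=(0,-s)$ and $(-1,0)$, that is, $(u,v)=(s,0)$ and $(a,1)$. The left vertex of $D_{n-1}$ is higher than its right vertex, so $[s,a]$ is the tall side of an early half of $D_{n-1}$.

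The offset of $[s,a]$ is $a-s\leq d$, so it is at least as steep as $[s,s+d]$ and starts in the same quadrant. Hence $\sigma([s,a])>0$. By Lemma~\ref{lem:sign}(i) the backward diagonal of $D_{n-1}$ has $\sigma\geq0$, and by Lemma~\ref{lem:sign}(ii) we get $\sigma(f_{n-1})>0$.
\end{proof}

\subsection{Unbalanced origamis in every component}\label{ss:construction}
We use the classification of Kontsevich and Zorich~\cite{KZ} in the following form. Suppose that all orders are even. For a simple closed curve $c$, let $\Phi(c)$ be its turning number plus one, modulo $2$. This defines a quadratic form on $H_1(X;\ZZ/2)$, whose Arf invariant is the \emph{parity} of $X$.

In a stratum without marked points, a non-hyperelliptic component has genus at least $3$. It is determined by the orders of the zeros and, if these are all even, by the parity. Even parity requires genus at least $4$. The component $\CCC^{hyp}(3)$ is odd, while $\CCC^{hyp}(5)$ and $\CCC^{hyp}(6)$ are even. Finally, forgetting marked points gives a bijection between components.

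\subsubsection{Inserting a square}
Let $O$ be an unbalanced origami with a single hole $o$, and let $e$ be a side of a square which does not have $o$ as an endpoint. Cut along $e$ and glue a new square into the slit by its two sides parallel to $e$. Glue its two other sides to each other, to form a segment $e^*$. We call this an \emph{insertion} along $e$. A \emph{double insertion} is an insertion along $e$ followed by one along $e^*$.

\begin{lemma}\label{lem:insertion}
An insertion along $e$ gives an unbalanced origami, and changes only the vertices on $e$.
\begin{itemize}
\item[(i)] If $e$ joins distinct vertices of orders $m$ and $m'$, they merge into one of order $m+m'+2$. The segment $e^*$ is a loop with angles $(2m+3)\pi$ and $(2m'+3)\pi$.
\item[(ii)] If $e$ is a loop with angles $(2m+1)\pi$ and $(2m'+1)\pi$, its vertex splits into two vertices of orders $m$ and $m'$, joined by $e^*$.
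\item[(iii)] If all orders are even before and after the insertion, the parity does not change.
\end{itemize}
In particular, in case (i) a double insertion replaces the orders $m,m'$ by $m+1,m'+1$.
\end{lemma}
\begin{proof}
The four squares around $o$ do not change, and neither do the partitions of the old squares into rows and into columns. So the new origami is unbalanced.

The two ends of each bank of the slit become one point, and the new square contributes an angle $\pi$ between them. In case (i), the two opened cones and these two angles $\pi$ are arranged in one cycle, and $e^*$ bisects both angles $\pi$. In case (ii), each of the two sectors bounded by $e$ is closed up by one angle $\pi$. This proves (i) and (ii).

For (iii), represent a symplectic basis of the old surface by curves which avoid the vertices and cross $e$ orthogonally. Prolong them straight across the new square. Turning numbers and intersection numbers are unchanged. In case (ii) the genus is the same, and we are done. In case (i) it increases by one. Prolong in the same way a small circle $\delta$ around the endpoint of order $m$. It misses the previous curves. It is non-zero in homology, since it meets once the closed geodesic parallel to $e$ in the new square. So $\delta$ belongs to a symplectic basis of the orthogonal complement of the previous curves. As $\Phi(\delta)\equiv m+2\equiv0$, this complement contributes nothing to the Arf invariant.
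\end{proof}

Call a vertex \emph{free} if it is a corner of a square which forms a row or a column by itself. The hole is never free, and the vertices produced by an insertion are free. The other free vertices stay free: if an insertion along $e$ lengthens a row or column of length one, all the corners of that square are on $e$.

Suppose that there is a free vertex $p$, of order $m$. The following operations are then available.
\begin{itemize}
\item[(O1)] \emph{Add a free marked point.} The vertex $p$ lies on a loop $e$ which bounds a one-square cylinder, and which thus has angles $\pi$ and $(2m+1)\pi$. Insert along $e$. Apart from adding a marked point, this only stretches a cylinder.
\item[(O2)] \emph{Raise the order of $p$ by $2$, keeping it free.} Make a double insertion along the same loop.
\item[(O3)] \emph{Add two free zeros of order $1$.} Apply (O1), and apply it again at the new marked point. This gives two marked points joined by a side. Make a double insertion along that side.
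\end{itemize}
When all orders are even, (O1) and (O2) preserve the parity.

\subsubsection{Two families of origamis}
Describe an origami by the permutations $\mathsf h$ and $\mathsf v$ which give the right and the upper neighbour of each square. Let $p_i$ be the top right corner of square $i$. The vertices correspond to the cycles of $\mathsf v^{-1}\mathsf h^{-1}\mathsf v\mathsf h$, a cycle of length $m+1$ giving a vertex of order $m$. Set
\[
Y_2:\ \mathsf h=(1\,2)(3\,4),\ \mathsf v=(1\,3)(2\,4);\qquad
Z_3:\ \mathsf h=(1\,2)(3\,4\,5\,6),\ \mathsf v=(1\,3\,5)(2\,4\,6).
\]
The origami $Y_2$ is the torus of \S\ref{ss:torus}. In $Z_3$ the vertices $p_1,p_3,p_5$ are regular, and $p_2=p_4=p_6$ has order $2$. Both are unbalanced with hole $p_1$.

If we forget the vertices $p_i$ with $i$ odd, then $Y_2\in\CCC^{hyp}(2)$ and $Z_3\in\CCC^{hyp}(3)$. The hyperelliptic involutions act on the squares by $(1\,2)(3\,4)$ and $(1\,2)(3\,6)(4\,5)$, and both preserve the right side $e$ of square $2$. Inserting successively along $e,e^*,e^{**},\dots$ defines unbalanced origamis $Y_3,Y_4,\dots$ and $Z_4,Z_5,\dots$.

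At each step the involution extends by a half-turn of the new square, and it preserves the next side along which we insert. The quotient is modified by gluing a disc into a slit, so it remains a sphere. By Lemma~\ref{lem:insertion} there is alternately one zero, or two zeros exchanged by the involution. Hence $Y_k$ is a surface of $\CCC^{hyp}(k)$ with one additional marked point $p_3$, and $Z_k$ is a surface of $\CCC^{hyp}(k)$ with two additional marked points $p_3,p_5$.

In $Y_k$, $k\geq3$, the top side of square $4$ joins $p_3$ to a zero. In $Z_k$, the right side of square $5$ joins $p_3$ to $p_5$. Inserting along these sides gives, by Lemma~\ref{lem:insertion}, the following unbalanced origamis without marked points.
\begin{center}
\begin{tabular}{ccccc}
origami & orders & insertion & new orders & parity\\ \hline
$Y_3$ & $(2,0)$ & single & $(4)$ & odd\\
$Z_3$ & $(2,0,0)$ & single & $(2,2)$ & odd\\
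$Y_5$ & $(4,0)$ & single & $(6)$ & even\\
$Y_6$ & $(2,2,0)$ & single & $(4,2)$ & even\\
$Z_6$ & $(2,2,0,0)$ & single & $(2,2,2)$ & even\\
$Y_3$ & $(2,0)$ & double & $(3,1)$ & \\
$Y_4$ & $(1,1,0)$ & double & $(2,1,1)$ & \\
$Z_4$ & $(1,1,0,0)$ & double & $(1,1,1,1)$ &
\end{tabular}
\end{center}
All their zeros are free, except possibly one of the two in the second line.

\begin{proposition}\label{prop:existence}
Every non-hyperelliptic component $\CCC$ contains an unbalanced origami.
\end{proposition}
\begin{proof}
\emph{Genus one.} There are $n\geq3$ marked points. Put $m=\lfloor n/2\rfloor+1$ and take the torus $\RR^2/(2\ZZ\times m\ZZ)$. As block take the origin if $n$ is odd, and $\{0\}\times[0,1]$ if $n$ is even. It is unbalanced, because $m\geq2$ in the first case and $m\geq3$ in the second.

\emph{No marked points.} Choose a line of the table as follows.
\begin{itemize}
\item Suppose that all orders are even and the parity is odd. Take $(4)$ if some order is at least $4$, and $(2,2)$ otherwise.
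\item Suppose that all orders are even and the parity is even. Take $(6)$, $(4,2)$ or $(2,2,2)$ according as the largest order is at least $6$, equal to $4$, or equal to $2$.
\item Suppose that some order is odd. Take $(3,1)$ if some odd order is at least $3$. Otherwise take $(1,1,1,1)$ if there are at least four odd orders, and $(2,1,1)$ if there are two.
\end{itemize}
The orders of $\CCC$ add up to at least $4$, and to at least $6$ in the second case. So in each case (O2) raises the orders of the chosen origami to a sublist of the orders of $\CCC$; for $(2,2)$ no raising is needed. Add the remaining even orders by (O1) and (O2), and the remaining odd orders, in pairs, by (O3) and (O2).

The result has the orders of $\CCC$, and its parity when this is defined. It is not in a hyperelliptic component, by Proposition~\ref{prop:obstruction} and~\cite[Theorem 1.8]{DU}. So it lies in $\CCC$.

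\emph{Genus at least two, with marked points.} Let $\CCC'$ be the component obtained by forgetting them. If $\CCC'$ is non-hyperelliptic, start from the origami just constructed in $\CCC'$. If $\CCC'=\CCC^{hyp}(k)$, then $k\geq3$, and we start from $Y_k$. In both cases there is a free vertex, and (O1) adds the missing marked points.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:quad} and~\ref{thm:moves}}\label{ss:proofs}
By Masur and Veech~\cite{Ma,Ve1}, the Teichm\"uller flow on the unit area locus of each component is ergodic for the Masur--Veech measure, which is finite and has full support.

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
(i) Having a quadrangulation is an open condition, invariant under $g_t$ and under scaling. By ergodicity it suffices to find one such surface in $\CCC$. Every component contains a surface made of one horizontal cylinder~\cite{KZ,Zo}, and marked points can be moved to the boundary of that cylinder. Each horizontal saddle connection occurs once on the top and once on the bottom. So we may deform all their lengths and the height to $1$, and the twist to $0$. The result is an origami all of whose vertices are in $\Sigma$. Rotated by $\pi/4$, its squares form a quadrangulation.

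(ii) The hyperelliptic case is~\cite[Theorem 1.8]{DU}. In any other component, Propositions~\ref{prop:existence} and~\ref{prop:obstruction} give a Keane surface $X=A\cdot O$ without quadrangulations for each sequence $(a_n)$.

Take the constant sequence $a_n=a$, so that all $\alpha_n$ and $\beta_n$ equal one number $\alpha<1/a$. The product of two successive multitwists is an affine automorphism of $X$ with derivative $\operatorname{diag}(\alpha^2,\alpha^{-2})$. So the geodesic through $X$ is closed. The infimum of $|\operatorname{Re}\gamma\operatorname{Im}\gamma|/\operatorname{Area}(X)$ over saddle connections $\gamma$ is constant and positive along a closed geodesic. A fixed horizontal saddle connection of $O$ shows that it tends to $0$ as $a\to\infty$. Hence we obtain infinitely many closed geodesics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moves}]
Let $X_0\in\CCC$ be a Keane surface of area one without quadrangulations. By Theorem~\ref{thm:criterion}(i), $\SSS(X_0)$ has an oriented cycle. Such a cycle amounts to a finite cyclic sequence of triangles in which any two consecutive ones are halves of a maximal quadrilateral. They are both early, or both late, or an early half followed by a late half, and the last case occurs at least once.

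A maximal quadrilateral persists under small deformations, since the only singularities in its closed rectangle are its four vertices and these are not corners. So there are a neighbourhood $V$ of $X_0$ and a constant $c>0$ such that every Keane surface in $V$ has a maximal quadrilateral of height at least $c$ on an oriented cycle.

Almost every $X$ of area one is a Keane surface with $g_tX\in V$ for arbitrarily large $t$. The surfaces $X$ and $g_tX$ have the same strip graph, and heights in $X$ are $e^t$ times those in $g_tX$. So $X$ has arbitrarily high maximal quadrilaterals which belong to no quadrangulation. By Lemma~\ref{lem:infinite}, it carries no infinite sequence of staircase moves. For the last assertion, start from a quadrangulation given by Theorem~\ref{thm:quad}(i) and perform moves as long as possible.
\end{proof}

\section{Surfaces with no quadrangulation in any direction}\label{sec:all}
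We give two obstructions which are invariant under $\GL(2,\RR)$. The first, in \S\ref{ss:involution}, covers genus at least four. The second, in \S\ref{ss:simple}, covers genus three.

\subsection{Involutions}\label{ss:involution}
\begin{proposition}\label{prop:involution}
Suppose that $X$ has an affine involution $\iota$ with derivative $-\mathrm{Id}$ which preserves $\Sigma$ and has exactly one fixed point outside $\Sigma$. Then no linear image of $X$ has a quadrangulation.
\end{proposition}
\begin{proof}
The hypothesis is invariant under linear maps, and quadrangulations persist under small rotations. So it suffices to rule out a quadrangulation $Q$ when $X$ is a Keane surface.

The involution acts on $\SSS(X)$ and preserves the orientation of the arrows. The set $U=U_Q\cap\iota(U_Q)$ is closed and invariant. Each path $P_\xi$ contains an arrow of $Q$ and one of $\iota(Q)$, so it begins outside $U$ and ends in $U$. By Proposition~\ref{prop:cuts}, $\partial U$ is an $\iota$-invariant quadrangulation.

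The involution permutes its $k$ quadrilaterals, its $k$ left-slanted sides and its $k$ right-slanted sides. Let $n_1,n_2,n_3$ be the numbers of invariant elements of each kind. All three are congruent to $k$ modulo $2$. The fixed points outside $\Sigma$ are the centres of these elements, so $n_1+n_2+n_3=1$. This is impossible for three non-negative integers of the same parity.
\end{proof}

\subsection{Simple cylinders}\label{ss:simple}
A cylinder is \emph{simple} if each of its boundary components is a single saddle connection.

\begin{lemma}\label{lem:simple}
In a quadrangulation, a fixed point of one of $\pi_\ell$, $\pi_r$, $\pi_\ell^{-1}\pi_r$, $\pi_\ell\pi_r$ gives a simple cylinder. If one of these permutations is the identity, the surface is a union of $k$ parallel simple cylinders.
\end{lemma}
\begin{proof}
If $\pi_\ell(i)=i$ or $\pi_r(i)=i$, two opposite sides of $q_i$ are glued, and $q_i$ is a simple cylinder. If $\pi_\ell(i)=\pi_r(i)=j$, the upper half of $q_i$ and the lower half of $q_j$ share two sides. They form a simple cylinder bounded by backward diagonals. If $\pi_r(i)=j$ and $\pi_\ell(j)=i$, the right half of $q_i$ and the left half of $q_j$ likewise form a simple cylinder, bounded by forward diagonals. If every $i$ is fixed, the $k$ cylinders obtained tile the surface, so they are parallel.
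\end{proof}

\begin{proposition}\label{prop:H4}
A surface in $\HHH(4)$ which has a quadrangulation contains a simple cylinder.
\end{proposition}
\begin{proof}
Here $k=5$. Suppose that there is no simple cylinder. By Lemma~\ref{lem:simple}, $\pi_\ell$ has no fixed point, and $\pi_r(i)\notin\{i,\pi_\ell(i),\pi_\ell^{-1}(i)\}$ for all $i$. If $\pi_\ell$ had cycles of lengths $3$ and $2$, then $\pi_r$ would map the first into the second, which is impossible. So we may assume that $\pi_\ell(i)=i+1$ on $\ZZ/5$, and then $\pi_r(i)=i\pm2$ for each $i$. A permutation which moves each vertex of a pentagon to a neighbour is a rotation, so the sign is constant. Hence $\pi_\ell$ and $\pi_r$ commute. Every vertex then has four corners and angle $2\pi$, a contradiction.
\end{proof}

\subsection{Exceptional directions, proof of Theorem~\ref{thm:directions}}
\begin{proof}[Proof of Theorem~\ref{thm:directions}]
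Normalize the area of $X$ to be one. Let $\mathcal M$ be its $\SL(2,\RR)$-orbit closure, and let $\nu$ be the affine probability measure with support $\mathcal M$~\cite{EMM}. By~\cite[Theorem 1.1]{AAEKMU}, for every bounded continuous $F$ on $\mathcal M$ and every $\varepsilon>0$, the set of $\theta$ such that
\[
\limsup_{T\to\infty}\left|\frac1T\int_0^TF(g_tr_\theta X)\,dt-\int F\,d\nu\right|\geq\varepsilon
\]
has Hausdorff dimension less than $1$.

Suppose that $N(X)$ is not the whole circle. The surfaces of $\mathcal M$ with a quadrangulation then form a non-empty open $g_t$-invariant set. Take $F\geq0$ supported in it with $\varepsilon=\int F\,d\nu>0$. For $\theta\in N(X)$ all the averages above vanish. So $N(X)$ has dimension less than $1$.

In genus two all components without marked points are hyperelliptic, so $N(X)$ is countable by~\cite[Theorem 1.8]{DU}.

In genus three, take a regular octagon with unit sides, two of them horizontal. Glue its horizontal and vertical sides to those of one unit square, and its other four sides to those of a second unit square turned by $\pi/4$. This surface lies in $\HHH(4)$. Its Veech group contains the rotation by $\pi/4$ and the horizontal shear by $2+\sqrt2$, which generate a $(3,4,\infty)$ triangle group~\cite{Wa}. There is a single cusp, so by~\cite{Ve2} every cylinder is the image of a horizontal one under an affine automorphism. There are three horizontal cylinders, and the numbers of saddle connections on their top and bottom boundaries are $(2,2)$, $(2,1)$ and $(1,2)$. So no cylinder is simple, and by Proposition~\ref{prop:H4} no linear image of this surface has a quadrangulation.

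Finally, let $h\geq2$. The strata of quadratic differentials $\QQQ(4h-3,-1)$ and $\QQQ(4h-5,1,1,-1)$ are non-empty~\cite{MS}. Their orientation double covers have genus $2h$ and $2h+1$ respectively. The preimage of the pole is a regular point, and it is the only fixed point of the deck involution which is not a zero. Proposition~\ref{prop:involution} thus gives examples in every genus $g\geq4$.
\end{proof}

\end{document}
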